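\documentclass{article}
\usepackage[letterpaper, hmarginratio=1:1]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\theoremstyle{plain}
\newtheorem{innerthm}{Theorem}
\newenvironment{theorema}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\L}{\mathbf L}
\renewcommand{\P}{\mathbf P}
\newcommand{\U}{\mathbf U}
\newcommand{\D}{\mathbf D}
\newcommand{\F}{\mathbf F}
\newcommand{\M}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\R}{\mathbb R}
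\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tp}{\mathsf T}
\newcommand{\ve}{v^{\mathsf{eff}}}

\title{The lifetime of generalized hydrodynamics\\ for the Toda lattice in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ Toda particles flowing at a supersonic speed $u$ through a static random array of impurities of strength $\eps$. This is an autonomous Hamiltonian system in which the Toda charges are not conserved. The Fermi golden rule predicts that generalized hydrodynamics survives in it for a time of order $\eps^{-2}$. For fixed $u$, we prove that the Euler scale limit is the generalized hydrodynamics of the unperturbed lattice whenever $\eps^2N\log N\to0$, and that nondegenerate impurities heat the chain at a rate of exact order $\eps^2$. For $\log N\ll u\le N$ we locate the threshold: generalized hydrodynamics holds if $\eps^2N/u\to0$, and fails if $\eps^2N/u$ tends to a positive constant. The results hold at every density and far from equilibrium. The proof shows that, in a rotating frame, the Lax matrix is close to a matrix martingale indexed by the positions of the impurities. We combine this with a deterministic theorem that derives generalized hydrodynamics from an approximate Lax equation.
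\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Integrability breaking and the main result}

An integrable many-body system has infinitely many local conservation laws. Generalized hydrodynamics (GHD), proposed by Castro-Alvaredo--Doyon--Yoshimura \cite{CDY} and Bertini--Collura--De Nardis--Fagotti \cite{BCDF}, predicts how their densities evolve on large scales. For the Toda lattice
\[
H_{\rm Toda}=\sum_j\frac{p_j^2}{2}+\sum_j e^{q_j-q_{j+1}},
\]
the prediction is due to Doyon \cite{Doy} and Spohn \cite{Spo}. It states that the density $m_\tau(\lambda,q)$ of Lax eigenvalues $\lambda$ near the macroscopic position $q$ solves
\begin{gather}
\partial_\tau m_\tau+\partial_q(\ve_\tau m_\tau)=0,\label{ghd}\\
\ve_\tau(\lambda;q)=\lambda+2\int\log|\lambda-\lambda'|\,m_\tau(\lambda',q)\bigl(\ve_\tau(\lambda';q)-\ve_\tau(\lambda;q)\bigr)\,d\lambda'.\label{cra}
\end{gather}
Aggarwal--Nicoletti \cite{AN} recently proved this for independent initial data at sufficiently small density.

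Physical systems are never exactly integrable, so one must ask how long GHD remains valid after a perturbation of strength $\eps$ is added. The charges then change at an instantaneous rate of order $\eps$. The Fermi golden rule predicts that these changes cancel to first order, so that GHD holds for times much smaller than $\eps^{-2}$ and is corrected at times of order $\eps^{-2}$; see \cite{FGV,LWGV,BDD,DGMSV}. Making this picture precise for the Toda lattice is posed as an open problem in \cite[Section 1.2]{AN}.

The closest rigorous work that we know is by Grava--Maspero--Mazzuca--Ponno \cite{GMMP}. They show that, in thermal equilibrium, the Toda integrals of the FPUT chain are almost conserved for a time given by the inverse \emph{first} power of the perturbation. The second power has been reached in problems with bounded total energy. Examples are one particle in a random force field (Kesten--Papanicolaou \cite{KP}), one soliton in a random medium (Garnier \cite{Gar}), and the damped and randomly forced KdV equation on a fixed circle (Kuksin--Piatnitski \cite{KuP}).

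In this paper we reach the golden rule time scale for the nonlinear hydrodynamic limit, at positive density. We study the Hamiltonian
\begin{equation}\label{ham}
H=H_{\rm Toda}+\eps\sum_{k\in\mathbb Z}\omega_kW_k,\qquad
W_k=\sum_{j=1}^NV_1(q_j-k)+\sum_{j=1}^{N-1}V_2(q_j-k,\,q_{j+1}-q_j).
\end{equation}
The term $W_k$ describes an impurity fixed at the point $k$ of the real line. It exerts a potential $V_1$ on the particles and changes their interaction by $V_2$. The functions $V_1,V_2$ are fixed. The amplitudes $\omega_k$ are independent and centered, and once they have been sampled the dynamics is deterministic. The particles flow through this environment with velocities near $u$. We let $\L$ be the Lax matrix in the frame moving at speed $u$, and we call the flow \emph{supersonic} if $\|\L(0)\|\le K$ and $u\ge C_0K^2$, for a suitable constant $C_0$.

Here is an informal version of our main result.

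\begin{theorema}{A}[Theorems \ref{hydro} and \ref{heat}]\label{thmA}
Suppose the initial state has a macroscopic profile, and let $m_\tau$ be the corresponding solution of the unperturbed GHD equation.
\begin{enumerate}
\item Let the flow be supersonic, with $K$ and $u$ fixed. If $\eps^2N\log N\to0$, then for all $\tau\ge0$, all integers $n\ge0$ and all bounded continuous $g$,
\[
\frac1N\sum_{j=1}^Ng\bigl(N^{-1}q_j(N\tau)-u\tau\bigr)\,[\L(N\tau)^n]_{jj}\longrightarrow\iint g(q)\lambda^n\,m_\tau(d\lambda,dq)
\]
in probability.
\item Let the initial state be locally thermal, and let $\log N\ll u\le N$. The chain converges to $m_\tau$ if $\eps^2N/u\to0$. If $\eps^2N/u$ tends to a positive constant and $V_2$ is nondegenerate, then this convergence fails at every time $\tau>0$.
\end{enumerate}
\end{theorema}

There is no restriction on the density or on the sign of the mean spacing, and in the first part the initial state may be deterministic. The failure in the second part comes from heating, for which we prove a golden rule formula. The same formula shows that the heating rate has exact order $\eps^2$ at a fixed large speed.

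This settles one version of the problem in \cite{AN}, but not the whole problem. The perturbations proposed there preserve momentum, and those in \eqref{ham} do not. For a momentum-preserving perturbation we obtain times $o(\eps^{-1})$ if the coupling is constant, and $o(\eps^{-2}/|\log\eps|)$ if it is centered and random in time (Proposition \ref{mom}). We do not treat subsonic flows. We also do not derive a closed collision operator, or the crossover to the ordinary Euler equations.

\subsection{Quasiparticles}

In \cite{Agg,AN}, a quasiparticle is an eigenvalue of $\L$ together with the location of its eigenvector. Under the Toda flow $\partial_t\L=[\L,\P]$, the eigenvalues are constant and the eigenvectors are transported by the orthogonal matrix $\U(t)$ that solves $\partial_t\U=-\P\U$. We define $\U(t)$ by the same equation along the perturbed trajectory. The \emph{defect}
\[
\D(t)=\U(t)^\tp\L(t)\U(t)-\L(0)
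\]
then measures how far integrability has been broken. If $\phi$ is a unit eigenvector of $\L(0)$, then $\U(t)\phi$ is an approximate eigenvector of $\L(t)$ with error at most $\|\D(t)\|$. We take these wave packets as our quasiparticles.

\begin{theorema}{B}[Theorems \ref{lax} and \ref{quasi}]\label{thmB}
In the setting of the first part of Theorem \ref{thmA}, with high probability,
\[
\sup_{t\le N\tau}\|\D(t)\|\le C\eps\sqrt{N\log N}.
\]
In particular, all $N$ Lax eigenvalues are simultaneously almost conserved. If their limiting distribution has a bounded density, then every quasiparticle follows the characteristics of \eqref{ghd}.
\end{theorema}

\subsection{Proof strategy}

The proof has two independent parts.

\emph{The defect is small.} One can write $\D(t)=\eps\sum_k\omega_k\M_k(t)$, where $\M_k$ collects the forces exerted by the impurity $k$. Although all $N$ particles may cross this impurity, $\|\M_k\|\le C/u$, because every wave packet crosses it quickly. This is a local smoothing estimate of the kind introduced by Kato \cite{Kat}.

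We then need square root cancellation in the sum over $k$. Black--Drogin--Hern\'andez \cite{BDH} obtained a cancellation of this type for the linear random Schr\"odinger equation, where the analogues of the $\M_k$ are deterministic. Here $\M_k$ depends on every $\omega_l$ through the nonlinear dynamics. There is no martingale structure in time, since each impurity acts on the chain during a macroscopic time interval. We show instead that the influence of an impurity decays exponentially in the upstream direction, uniformly in time. We switch the impurities on one at a time, from left to right, and obtain a matrix martingale indexed by $k$. The upstream estimate requires a bound on $\|\L(t)\|$, which the martingale in turn supplies. A stopping argument closes this loop.

\emph{A small defect implies GHD.} The proof in \cite{AN} starts from Moser's explicit evolution \cite{Mos} of the first entries of the eigenvectors. These entries are exponentially small, and a bound on $\D$ says nothing useful about them. We replace this formula by a local identity. Let $\psi$ solve the Lax pair at a complex spectral parameter $z$, and let $\theta_j=\log\sum_{i\le j}|\psi_i|^2$. On the macroscopic scale, $\theta$ is the coordinate that is constant along GHD characteristics. A Wronskian identity and Hardy's inequality show that a wave packet $\phi$ crosses the level sets of $\theta$ at mean speed at most $2\|(z-\L)\phi\|$. This requires neither localization nor separation of eigenvalues. The effect of the perturbation on $\theta$ is cancelled by a corrector built from $\D$.

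Section \ref{sec:results} states the results, and Section \ref{sec:main} reduces them to three propositions. Section \ref{sec:det} proves the two deterministic ones. Sections \ref{sec:mart} and \ref{sec:qv} prove the third.

\section{Results}\label{sec:results}

\subsection{Model definition}

Fix a constant $A\ge1$. The chain has $N$ particles and free ends. For $1\le j<N$, write $r_j=q_{j+1}-q_j$ and $a_j=e^{-r_j/2}$, and set $a_0=a_N=0$.

\begin{assumption}[Environment]\label{env}
The functions $V_1(x)$ and $V_2(x,r)$ are $C^2$ and vanish for $|x|>A$. Their derivatives of order at most two are bounded by $A$ and by $Ae^{-|r|}$, respectively. The $\omega_k$ are independent, with $\E\omega_k=0$, $\E\omega_k^2=1$ and $|\omega_k|\le A$.
\end{assumption}

\begin{definition}\label{forced}
Given a speed $u$, set $\tilde q_j=q_j-ut$ and $b_j=p_j-u$. Let $\L$ be the symmetric tridiagonal matrix with $L_{jj}=b_j$ and $L_{j,j+1}=a_j$. Let $\P$ be the antisymmetric tridiagonal matrix with $P_{j,j+1}=a_j/2$. A \emph{forced Toda lattice} is a solution of
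\[
\partial_t\tilde q_j=b_j,\qquad\partial_tb_j=a_{j-1}^2-a_j^2+F_j(t),
\]
with bounded measurable $F_j$. With $\F=\diag(F_j)$, it satisfies $\partial_t\L=[\L,\P]+\F$. Define $\U$ by $\partial_t\U=-\P\U$ and $\U(0)=\mathbf I$. The \emph{defect} is
\begin{equation}\label{defect}
\D(t)=\U(t)^\tp\L(t)\U(t)-\L(0)=\int_0^t\U^\tp\F\,\U\,ds.
\end{equation}
\end{definition}

The flow of \eqref{ham} is a forced Toda lattice with $\|\F\|\le C\eps$, and it exists for all times.

\begin{definition}
A \emph{profile} is a pair $(Q,\rho)$. Here $Q\in L^2(0,1)$, and $\rho(dx,d\lambda)$ is a probability measure on $(0,1)\times\R$ with finite second moment, whose first marginal is Lebesgue measure. Profiles \emph{converge} if $Q$ converges in measure and $\rho$ converges weakly. The \emph{empirical profile} at macroscopic time $\tau$ is defined, with $j=\lceil Nx\rceil$, by
\[
Q^N_\tau(x)=N^{-1}\tilde q_j(N\tau),\qquad\int f\,d\rho_\tau^N=\int_0^1\bigl[f(x,\L(N\tau))\bigr]_{jj}\,dx.
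\]
\end{definition}

The parameters $K\ge1$, $u$ and $\eps>0$ below may depend on $N$.

\begin{assumption}[Initial data]\label{init}
The initial state is independent of $(\omega_k)$. Almost surely,
\begin{equation}\label{initbd}
\Tr\L(0)^2\le AN,\qquad\max_j|q_j(0)|\le AN,
\end{equation}
and $\|\L(0)\|\le K$. The profile $(Q_0^N,\rho_0^N)$ converges in probability to a deterministic profile $(Q_0,\rho_0)$.
\end{assumption}

\begin{assumption}[Scaling]\label{scal}
Set $\gamma=\eps^2N/u$. For a sufficiently large constant $C_0=C_0(A)$,
\[
C_0K^2\le u\le N,\qquad\gamma\le A,\qquad K^{-2}\gamma\log N\to0.
\]
\end{assumption}

\begin{example}[Bounded data]\label{exb}
Let $q_1(0)$, the $b_j(0)$ and the $r_j(0)$ be independent. Let $q_1(0)$ be uniform on $[0,1]$, and let the other variables take values in a fixed compact interval, with laws that depend piecewise continuously on $j/N$. The law of large numbers, applied to the $r_j$ and to the local variables $[\L^n]_{jj}$, gives Assumption \ref{init} with $K$ fixed. Assumption \ref{scal} then holds for every fixed $u\ge C_0K^2$, provided $\eps^2N\log N\to0$.
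\end{example}

\begin{example}[Thermal profiles]\label{ext}
Let $\beta,\vartheta$ be piecewise continuous functions on $[0,1]$, bounded above and away from zero. In Example \ref{exb}, replace the laws of $b_j(0)$ and $r_j(0)$ by the densities proportional to $e^{-\beta b^2/2}$ and $\exp(-\vartheta r-\beta e^{-r})$, with $\beta,\vartheta$ evaluated at $j/N$. The mean spacing can take any real value. For large $A$, with probability tending to one, \eqref{initbd} holds and $\|\L(0)\|^2\le A\log N$. We condition on this event. If $\log N\ll u\le N$ and $\gamma\le A$, then Assumptions \ref{init} and \ref{scal} hold with $K=(u\log N)^{1/4}$. Moreover, $K^2/u\to0$, and the initial state has a density bounded by $e^{AN}$.
\end{example}

\subsection{Hydrodynamic limit}

We use the integrated form of GHD found by Doyon--Spohn--Yoshimura \cite{DSY}; see also H\"ubner--Doyon \cite{HD}. For a profile $(Q,\rho)$, set
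\[
\mu_x(d\lambda)=\rho\bigl((0,x]\times d\lambda\bigr),\qquad X(z,x)=Q(x)+2\int\log|z-\lambda'|\,\mu_x(d\lambda').
\]
Thus $\mu_1$ is the total spectral distribution.

\begin{definition}\label{sol}
A profile is \emph{admissible} if $\log|\lambda-\lambda'|$ is integrable under $\mu_1\otimes\mu_1$ and, for some version of $Q$, the function $X(\lambda,\cdot)$ is finite and nondecreasing on $(0,1)$ for every $\lambda\in\R$. A \emph{solution of GHD} is a family $(Q_\tau,\rho_\tau)_{\tau\ge0}$ of admissible profiles such that the image of $\rho_\tau$ under
\begin{equation}\label{push}
(x,\lambda)\longmapsto\bigl(\lambda,\;X_\tau(\lambda,x)-\lambda\tau\bigr)
\end{equation}
does not depend on $\tau$. We write $m_\tau$ for the image of $\rho_\tau$ under $(x,\lambda)\mapsto(\lambda,Q_\tau(x))$.
\end{definition}

To compare this with the introduction, suppose that $Q_\tau$ is strictly increasing. In the variable $q=Q_\tau(x)$ we have $X_\tau=q+2\int_{-\infty}^q\int\log|\lambda-\lambda'|\,m_\tau(d\lambda',dq')$. For a smooth decaying solution of \eqref{ghd}, the relation \eqref{cra} is exactly the identity $(\partial_\tau+\ve_\tau\partial_q)X_\tau=\lambda$. So \eqref{push} is constant along the characteristics, and these transport $m_\tau$. The solutions constructed in \cite{AN} have the same property; see \cite[Section 3.2]{AN}. Definition \ref{sol} also makes sense when the mean spacing is negative or a vacuum opens.

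\begin{prop}\label{wp}
Under Assumption \ref{init}, there is a unique solution of GHD with initial value $(Q_0,\rho_0)$.
\end{prop}

\begin{thm}[Hydrodynamic limit]\label{hydro}
Adopt Assumptions \ref{env}, \ref{init} and \ref{scal}, and suppose $\gamma\to0$. For each $\tau\ge0$, the profile $(Q^N_\tau,\rho^N_\tau)$ converges in probability to $(Q_\tau,\rho_\tau)$. In particular, for bounded continuous $f$ and $g$,
\begin{equation}\label{charges}
\frac1N\sum_{j=1}^Ng\bigl(N^{-1}\tilde q_j(N\tau)\bigr)\bigl[f(\L(N\tau))\bigr]_{jj}\longrightarrow\iint g(q)f(\lambda)\,m_\tau(d\lambda,dq)
\end{equation}
in probability. If $K$ is bounded, then $f$ may be any continuous function.
\end{thm}

The next theorem shows that $\gamma$ is the true size of the effect of the impurities. Let $\mathcal H(t)=(2N)^{-1}\Tr\L(t)^2$ be the Toda energy per particle in the moving frame. Set
\[
\Phi(r)=\int V_2(x,r)\,dx,\qquad\Gamma_j=\Phi'(r_j)-\Phi'(r_{j-1}),
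\]
with the convention $\Phi'(r_0)=\Phi'(r_N)=0$. We call $V_2$ \emph{nondegenerate} if every level set of $\Phi'$ has Lebesgue measure zero. This holds, for example, if $\Phi$ is real analytic and not identically zero.

\begin{thm}[Golden rule and breakdown]\label{heat}
Adopt Assumptions \ref{env}, \ref{init} and \ref{scal}, and fix $\tau>0$. The following hold for large $N$.
\begin{enumerate}
\item We have
\begin{equation}\label{golden}
\E\bigl[\mathcal H(N\tau)-\mathcal H(0)\bigr]=\frac\gamma2\int_0^\tau\E\Bigl[\frac1N\sum_{j=1}^N\Gamma_j(Ns)^2\Bigr]ds+O\Bigl(\frac{\gamma K^2}{u}\Bigr).
\end{equation}
\item Suppose that $V_2$ is nondegenerate and that the initial state has a density on $\R^{2N}$ bounded by $e^{AN}$. Then the integrand in \eqref{golden} is at least a constant $c=c(A,\tau,V_2)>0$. Hence the left side of \eqref{golden} has exact order $\gamma$ once $u/K^2$ exceeds a large constant.
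\item Suppose in addition that $K^2/u\to0$ and that $\gamma$ tends to a positive limit. Then the empirical spectral distribution of $\L(N\tau)$ does not converge in probability to $\mu_1$. In particular, the conclusion of Theorem \ref{hydro} fails.
\end{enumerate}
\end{thm}

The method also applies to perturbations that preserve momentum.

\begin{prop}\label{mom}
Adopt Assumption \ref{init} with $u=0$ and $K$ fixed. Let $w\in C^2(\R)$ have bounded first and second derivatives, and consider the Hamiltonian $H_{\rm Toda}+\eps\xi(t)\sum_jw(r_j)$. The conclusion of Theorem \ref{hydro} holds in each of the following cases.
\begin{enumerate}
\item $\xi\equiv1$ and $\eps N\to0$.
\item $\xi(t)=\omega_{\lfloor t\rfloor}$, with $(\omega_k)$ as in Assumption \ref{env}, and $\eps^2N\log N\to0$.
\end{enumerate}
\end{prop}

\subsection{Quasiparticles}

\begin{thm}\label{lax}
Adopt Assumptions \ref{env}, \ref{init} and \ref{scal}, and fix $\tau>0$. For large $N$, with probability at least $1-N^{-12}$,
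\[
\sup_{t\le N\tau}\|\D(t)\|\le C\sqrt{\gamma\log N}.
\]
By Weyl's inequality, no ordered eigenvalue of $\L(t)$ moves by more than this amount.
\end{thm}

Let $\phi$ be a unit eigenvector of $\L(0)$ with eigenvalue $\lambda$. The distribution of the characteristic coordinate \eqref{push} in the corresponding wave packet is
\[
\nu^\phi_\tau=\sum_{j=1}^N(\U(N\tau)\phi)_j^2\,\delta_{y_j},\qquad
y_j=\frac{\tilde q_j(N\tau)}N+2\int\log|\lambda-\lambda'|\,\mu_{\tau,j/N}(d\lambda')-\lambda\tau,
\]
where $\mu_{\tau,x}$ is built from $\rho_\tau$. A quasiparticle follows the characteristics when $\nu_\tau^\phi$ does not depend on $\tau$.

\begin{thm}\label{quasi}
In the setting of Theorem \ref{hydro}, suppose that $K^2\gamma\log N\to0$ and that $\mu_1$ has a bounded density. Fix $\tau,\Lambda>0$. The maximum, over all such $\phi$ with $|\lambda|\le\Lambda$, of the $1$-Wasserstein distance between $\nu_\tau^\phi$ and $\nu_0^\phi$ tends to zero in probability.
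\end{thm}

By the Wegner estimate, the condition on $\mu_1$ holds in Example \ref{ext}, and in Example \ref{exb} when the $b_j(0)$ have uniformly bounded densities.

\subsection{Notation}

From now on we fix $\tau>0$, write $T=N\tau$, and take $N$ large. Constants $C,c$ may depend on $A$ and $\tau$. They do not depend on $N$, $K$, $u$ or $\eps$, unless stated otherwise. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $\mathbf e_j$ for the coordinate vectors. The standard matrix inequalities that we use can be found in \cite{Bha}.

\section{Proofs of the main results}\label{sec:main}

\subsection{Three propositions}

The first two propositions are deterministic and apply to any forced Toda lattice. Fix $z=E+\mathrm i\eta$ with $\eta\in(0,1]$, and let $h(\lambda)=\log|z-\lambda|$. For real symmetric matrices $\M,\M'$ we have, with the imaginary part taken entrywise,
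\begin{equation}\label{logrep}
h(\M')-h(\M)=\Im\int_0^\infty(z+\mathrm iy-\M')^{-1}(\M'-\M)(z+\mathrm iy-\M)^{-1}\,dy.
\end{equation}
Hence $\M\mapsto h(\M)$ is $\eta^{-1}$-Lipschitz in the operator, Hilbert--Schmidt and trace norms.

Let $\widehat\L=\U\L(0)\U^\tp$, so that $\L-\widehat\L=\U\D\U^\tp$. Define the microscopic characteristic coordinate
\[
Y_j(z,t)=\tilde q_j-Et+2\sum_{i<j}[h(\widehat\L)]_{ii},
\]
and the error weights
\[
\alpha_j=1+a_{j-1}+a_j,\qquad d_j=\bigl\|\bigl(h(\widehat\L)-h(\L)\bigr)\mathbf e_j\bigr\|,\qquad
\mathfrak e_j=\alpha_j\bigl(\eta^{-2}\|\F\|+d_{j-1}+d_j+d_{j+1}\bigr),
\]
where $d_0=d_{N+1}=0$. By \eqref{logrep},
\begin{equation}\label{dbd}
\max_jd_j\le\eta^{-1}\|\D\|,\qquad\sum_jd_j^2\le\eta^{-2}\|\D\|_{\HS}^2.
\end{equation}

\begin{prop}[Transport of wave packets]\label{packet}
Let $\phi(t)=\U(t)\phi(0)$ be a real unit vector, and let $g:\R\to\R$ be $1$-Lipschitz. Then, for an absolute constant $C$,
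\[
\Bigl|\Bigl[\sum_j\phi_j^2\,g(Y_j)\Bigr]_{t=0}^{t=T}\Bigr|
\le\int_0^T\Bigl(2\|(z-\L)\phi\|+C\sum_j\mathfrak e_j\phi_j^2\Bigr)dt
+C\sum_{t\in\{0,T\}}\sum_j(\eta^{-1}\alpha_j+d_j)\phi_j^2.
\]
\end{prop}

\begin{prop}[Stability of GHD]\label{stab}
Consider a deterministic sequence of forced Toda lattices that satisfy \eqref{initbd}, and whose initial profiles converge to $(Q_0,\rho_0)$. Suppose that
\begin{equation}\label{crit}
\sup_{t\le T}\|\F(t)\|+\frac1N\|\D(T)\|_{\HS}^2+\frac1{N^2}\int_0^T\|\D(t)\|_{\HS}^2\,dt\longrightarrow0.
\end{equation}
Then $(Q_0,\rho_0)$ is admissible. There is exactly one admissible profile $(Q_\tau,\rho_\tau)$ whose image under \eqref{push} equals the image at time zero, and $(Q^N_\tau,\rho^N_\tau)$ converges to it.
\end{prop}

The third proposition describes the defect of \eqref{ham}.

\begin{prop}[Martingale decomposition]\label{mart}
Adopt Assumptions \ref{env} and \ref{scal}. Fix an initial state that satisfies \eqref{initbd} and $\|\L(0)\|\le K$. The following hold uniformly in this state.
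\begin{enumerate}
\item With probability at least $1-N^{-12}$, we have $\sup_{t\le T}\|\D(t)\|\le C\sqrt{\gamma\log N}$.
\item For $t\le T$ we can write $\D(t)=\bS(t)+\bZ(t)$, with symmetric matrices satisfying
\[
\E\,\bS(t)=0,\qquad\E\Tr\bS(t)^4\le CN\gamma^2,\qquad\E\|\bZ(t)\|^4\le C(\gamma/u)^4.
\]
\item We have $\displaystyle\E\|\bS(T)\|_{\HS}^2=\frac{\eps^2}u\,\E\int_0^T\sum_j\Gamma_j^2\,dt+O\bigl(N\gamma K^2/u\bigr)$.
\end{enumerate}
\end{prop}

Theorem \ref{lax} is its first part. Its second part implies
\begin{equation}\label{HSD}
\E\|\D(t)\|_{\HS}^2\le CN\gamma,\qquad\E\Tr\D(t)^4\le CN\gamma^2.
\end{equation}

\subsection{Proofs of Proposition \ref{wp} and Theorems \ref{hydro} and \ref{quasi}}

\begin{proof}[Proof of Proposition \ref{wp}]
Choose deterministic initial states that satisfy \eqref{initbd} and whose profiles converge to $(Q_0,\rho_0)$. Apply Proposition \ref{stab} with $\F=0$, for each $\tau$.
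\end{proof}

\begin{proof}[Proof of Theorem \ref{hydro}]
Since $u\le N$, we have $\|\F\|\le C\eps\le C\sqrt\gamma$. Together with \eqref{HSD}, this shows that the quantity in \eqref{crit} tends to zero in probability. Every subsequence has a further subsequence along which this convergence and that of the initial profile hold almost surely. Proposition \ref{stab} then gives the convergence of the profile.

The left side of \eqref{charges} is $\int g(Q_\tau^N(x))f(\lambda)\,d\rho_\tau^N$. It converges because $g(Q^N_\tau)\to g(Q_\tau)$ in $L^1(0,1)$ and all first marginals are Lebesgue measure. If $K$ is bounded, then $\|\L(T)\|\le2K$ with high probability by Theorem \ref{lax}, so $f$ need not be bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
Fix $\eta$ and work on the event of Theorem \ref{lax}. Apply Proposition \ref{packet} with $z=\lambda+\mathrm i\eta$. We have $\|(z-\L)\phi(t)\|\le\eta+\|\D(t)\|$ and $\alpha_j\le5K$. By \eqref{dbd}, also $\mathfrak e_j\le C\eta^{-2}K\sqrt{\gamma\log N}\to0$. So the laws of $Y_j/N$ under the weights $\phi_j^2$, at times $0$ and $T$, are within Wasserstein distance $2\tau\eta+o(1)$, uniformly in $\phi$.

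It remains to compare $Y_j/N$ with $y_j$. Replacing $\widehat\L$ by $\L$ changes $Y_j/N$ by $o(1)$. The functions $(x,\lambda)\mapsto\int_{(0,x]\times\R}\log|\lambda+\mathrm i\eta-\lambda'|\,d\rho^N_\tau$ are equicontinuous on $[0,1]\times[-\Lambda,\Lambda]$, since the second moments are bounded. By Theorem \ref{hydro} they converge uniformly, in probability. Finally, $\mu_{\tau,x}\le\mu_1$ has a bounded density, so
\[
0\le\int\log\frac{|\lambda+\mathrm i\eta-\lambda'|}{|\lambda-\lambda'|}\,\mu_{\tau,x}(d\lambda')\le C\eta,
\]
with $C$ depending on this density. Hence $\max_j|Y_j/N-y_j|\le C\eta+o(1)$ at both times. Let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{heat}}

By \eqref{defect},
\[
N\bigl(\mathcal H(T)-\mathcal H(0)\bigr)=\Tr\bigl(\L(0)\D(T)\bigr)+\tfrac12\|\D(T)\|_{\HS}^2.
\]
Insert $\D=\bS+\bZ$ and take expectations given the initial state. The term $\Tr(\L(0)\bS)$ has mean zero. The terms containing $\bZ$ contribute $O(NK\gamma/u)$, since $\gamma\le A$. The third part of Proposition \ref{mart} now gives \eqref{golden}.

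For the second part, fix $t\le T$. By \eqref{initbd} and \eqref{HSD}, we have $\E\|\L(s)\|^2_{\HS}\le CN$ for all $s\le T$, and therefore $\E\sum_j|\tilde q_j(t)|\le CN^2$. Let $\varpi_j=j(N-j)/N^2$. Since $|r|\le r+2e^{-r}$ and $\sum_j\varpi_jr_j=N^{-2}\sum_{i<j}(\tilde q_j-\tilde q_i)$, the quantity
\[
\Xi=N^{-1}|\tilde q_1|+\sum_jb_j^2+\sum_j\varpi_j|r_j|
\]
has mean at most $CN$ at time $t$. So $\mathbb P[\Xi\le C_1N]\ge3/4$ for some constant $C_1$.

By Liouville's theorem, the state at time $t$ has a density bounded by $e^{AN}$ in the coordinates $(\tilde q_1,r,b)$. There are at least $N/5$ disjoint pairs $(j-1,j)$ with $\varpi_{j-1},\varpi_j\ge1/8$, and $\prod_j\varpi_j\ge e^{-2N}$. Define
\[
I(\Lambda)=\iint\exp\Bigl(-\frac{|r|+|r'|}8-\Lambda\bigl(\Phi'(r)-\Phi'(r')\bigr)^2\Bigr)dr\,dr'.
\]
By nondegeneracy, $I(\Lambda)\to0$ as $\Lambda\to\infty$. For large $\Lambda$,
\[
\mathbb P\Bigl[\Xi\le C_1N,\ \sum_j\Gamma_j^2\le\frac N\Lambda\Bigr]
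\le e^{(A+C_1+1)N}\int_{\R^{2N}}e^{-\Xi-\Lambda\sum_j\Gamma_j^2}\le C^NI(\Lambda)^{N/5}\le\frac14.
\]
Hence $\E\sum_j\Gamma_j^2\ge N/(2\Lambda)$. The matching upper bound holds because $\Phi'$ is bounded.

For the third part, the first two give $\liminf\E[\mathcal H(T)-\mathcal H(0)]>0$. Let $\delta_i$ be the change of the $i$-th largest eigenvalue of $\L$ between times $0$ and $T$. Lidskii's inequality and \eqref{HSD} give $\E\sum_i\delta_i^4\le\E\Tr\D(T)^4\le CN$. Suppose that the spectral distribution at time $T$ converged in probability to $\mu_1$. The quantile functions at times $0$ and $T$ would have the same limit, so $N^{-1}\sum_i\min(|\delta_i|,1)\to0$ in probability. The fourth moment bound would give $N^{-1}\E\sum_i\delta_i^2\to0$. By \eqref{initbd} and the Cauchy--Schwarz inequality, $\E|\mathcal H(T)-\mathcal H(0)|\to0$, which is a contradiction. Since every solution of GHD conserves $\mu_1$, the last assertion follows.\qed

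\section{Stability of generalized hydrodynamics}\label{sec:det}

\subsection{Proof of Proposition \ref{packet}}

We may assume that $g\in C^1$. For a function of the state and of time, write $\partial_t=\partial_t^0+\partial_F$. Here $\partial_t^0$ is the derivative under the unforced equations, and $\partial_F=\sum_jF_j\partial_{b_j}$.

We identify a sequence $(v_j)$ with the step function $v(x)=v_{\lceil x\rceil}$ on $(0,N]$. We write $x=j-1+s$ with $s\in(0,1]$. Let $J_j=a_j\phi_j\phi_{j+1}$, with $J_0=J_N=0$. In contrast to the other sequences, we interpolate this one linearly, setting $J(x)=sJ_j+(1-s)J_{j-1}$. The equation $\partial_t\phi=-\P\phi$ gives
\begin{equation}\label{cont}
\partial_t\phi^2+\partial_xJ=0.
\end{equation}

\emph{Step 1: A solution of the Lax pair.} Let $\L^{[1,j]}$ be the upper left $j\times j$ block of $\L$. Let $\Delta_j=\det(z-\L^{[1,j]})\ne0$, with $\Delta_0=1$. The recurrence $\Delta_j=(z-b_j)\Delta_{j-1}-a_{j-1}^2\Delta_{j-2}$ and induction on $j$ give $\partial_t^0\Delta_j=a_j^2\Delta_{j-1}$. Set
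\[
\psi_j=e^{(\tilde q_j-zt)/2}\Delta_{j-1},\qquad\psi_j^+=e^{(\tilde q_j-zt)/2}\Delta_j.
\]
Then $\psi_j^+=a_j\psi_{j+1}$ for $j<N$, and for all $j\le N$,
\begin{equation}\label{BA}
\psi_j^++a_{j-1}\psi_{j-1}=(z-b_j)\psi_j,\qquad\partial_t^0\psi_j=\tfrac12\bigl(a_{j-1}\psi_{j-1}-\psi_j^+\bigr).
\end{equation}
Define
\[
\mathcal E(x)=\int_0^x|\psi|^2,\qquad\theta=\log\mathcal E,\qquad\mathcal F_j=\Re\bigl(\psi_j^+\overline{\psi_j}\bigr),\qquad\mathcal F_0=0.
\]
The function $\theta$ is increasing in $x$. By \eqref{BA}, $\partial_t^0\mathcal E=-s\mathcal F_j-(1-s)\mathcal F_{j-1}$.

\emph{Step 2: Hardy's inequality.} Let $\xi=(z-\L)\phi$. By the first identity in \eqref{BA}, the Wronskian of $\psi$ and $\phi$ satisfies
\[
\mathcal W_j:=\psi_j^+\phi_j-a_j\psi_j\phi_{j+1}=\sum_{i\le j}\psi_i\xi_i,
\]
and we set $\mathcal W_0=0$. Directly from the definitions,
\[
J_j|\psi_j|^2-\phi_j^2\mathcal F_j=-\Re\bigl(\phi_j\overline{\psi_j}\mathcal W_j\bigr),\qquad
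J_{j-1}|\psi_j|^2-\phi_j^2\mathcal F_{j-1}=\Re\bigl(\phi_j\overline{\psi_j}\mathcal W_{j-1}\bigr).
\]
Add these with weights $s$ and $1-s$, and divide by $\mathcal E$. With $\mathcal A(x)=\int_0^x|\psi\xi|$, we obtain
\[
\bigl|\phi^2\,\partial_t^0\theta+J\,\partial_x\theta\bigr|\le|\phi\psi|\,\mathcal A/\mathcal E.
\]
Regard $\mathcal A$ as a function of $\mathcal E$, with derivative $|\xi|/|\psi|$. Hardy's inequality states that $\int(\mathcal A/\mathcal E)^2d\mathcal E\le4\int(d\mathcal A/d\mathcal E)^2d\mathcal E=4\|\xi\|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{hardy}
\int_0^N\bigl|\phi^2\,\partial_t^0\theta+J\,\partial_x\theta\bigr|\,dx\le2\|(z-\L)\phi\|.
\end{equation}

\emph{Step 3: A corrector for the forcing.} The term $\partial_F\theta$ may be of order $N\|\F\|$, so it must be cancelled. We have
\begin{equation}\label{thetadec}
\theta(x)=\tilde q_j-Et+2\sum_{i<j}[h(\L)]_{ii}+2B_j+\log(s+\varsigma_j),
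\end{equation}
where $B_1=\varsigma_1=0$ and, for $j\ge2$,
\[
B_j=\sum_{i<j}\bigl[h(\L')-h(\L)\bigr]_{ii},\qquad
\varsigma_j=\frac{\mathcal E(j-1)}{|\psi_j|^2}=a_{j-1}^2\bigl\|(z-\L^{[1,j-1]})^{-1}\mathbf e_{j-1}\bigr\|^2.
\]
Here $\L'$ is $\L$ with the entries $a_{j-1}$ replaced by zero, and the last equality follows from \eqref{BA}. The matrix $\L'-\L$ has trace norm $2a_{j-1}$ and does not depend on the $b_i$. So \eqref{logrep} and the resolvent identity give
\[
|B_j|\le\frac{2a_{j-1}}\eta,\qquad|\partial_FB_j|\le\frac{2a_{j-1}\|\F\|}{\eta^2},\qquad
\varsigma_j\le\frac{a_{j-1}^2}{\eta^2},\qquad|\partial_F\varsigma_j|\le\frac{2\|\F\|}\eta\varsigma_j,
\]
and $\|\partial_Fh(\L)\|\le\|\F\|/\eta$.

Let $\mathbf R=h(\widehat\L)-h(\L)$, and define the corrector
\[
R(x)=2\sum_{i<j}R_{ii}+2sR_{jj},\qquad\widehat\theta=\theta+R.
\]
Since $\partial_t\widehat\L=[\widehat\L,\P]$, we have $\partial_t\mathbf R=[\mathbf R,\P]-\partial_Fh(\L)$. The commutator telescopes, because $[\mathbf R,\P]_{ii}=a_{i-1}R_{i-1,i}-a_iR_{i,i+1}$. The other term cancels the derivative $\partial_F$ of the long sum in \eqref{thetadec}. Therefore, on the cell $(j-1,j]$,
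\begin{equation}\label{corr}
|\partial_t\widehat\theta-\partial_t^0\theta|\le C\mathfrak e_j,\qquad|\partial_x\widehat\theta-\partial_x\theta|\le2d_j.
\end{equation}
Moreover, $\widehat\theta-Y_j=2B_j+\log(s+\varsigma_j)+2sR_{jj}$, so
\begin{equation}\label{thetaY}
\int_{j-1}^j|\widehat\theta-Y_j|\,dx\le C(\eta^{-1}\alpha_j+d_j).
\end{equation}

\emph{Step 4: Conclusion.} By \eqref{cont} and integration by parts,
\[
\frac d{dt}\int_0^N\phi^2g(\widehat\theta)\,dx=\int_0^Ng'(\widehat\theta)\bigl(\phi^2\,\partial_t\widehat\theta+J\,\partial_x\widehat\theta\bigr)dx.
\]
There is no boundary term at $x=0$, since there $J=O(x)$ and $\widehat\theta=\log x+O(1)$. We bound the right side by \eqref{hardy} and \eqref{corr}, using $\sum_jd_j(|J_{j-1}|+|J_j|)\le\sum_j\mathfrak e_j\phi_j^2$. Integrating in time, and using \eqref{thetaY} at $t=0$ and $t=T$, proves the proposition.\qed

\subsection{Proof of Proposition \ref{stab}}

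\emph{Step 1: Limit points are admissible.} We have $\|\L(t)\|_{\HS}\le\sqrt{AN}+\|\D(t)\|_{\HS}$. By \eqref{crit},
\begin{equation}\label{apriori}
\|\L(T)\|_{\HS}^2\le CN,\qquad\int_0^T\|\L\|^2_{\HS}\,dt\le CN^2,\qquad\|Q_\tau^N\|_{L^2}\le C.
\end{equation}
So the measures $\rho^N_\tau$ are tight. Since $r+e^{-r}>0$, the sequence $\tilde q_j+\sum_{i<j}a_i^2$ is increasing. Hence $Q^N_\tau$ is a difference of two monotone functions that are bounded in $L^2$. By Helly's theorem, every subsequence of the profiles has a convergent subsequence. Pass to one, call the limit $(Q_\tau,\rho_\tau)$, and take the right-continuous versions of $Q_\tau$ and $Q_0$.

The resolvents of $\L(T)$ and $\widehat\L(T)$ at a nonreal point differ by $o(\sqrt N)$ in Hilbert--Schmidt norm. So replacing $\L$ by $\widehat\L$ in the definition of $\rho_\tau^N$ does not change its limit. The second moments are bounded, so for fixed $z$,
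\begin{equation}\label{Ylim}
N^{-1}Y_{\lceil Nx\rceil}(z,T)\longrightarrow X_\tau(z,x)-E\tau\quad\text{in measure}.
\end{equation}
By \eqref{thetaY} and the bound $|R|\le2\sum_jd_j=o(N)$, the increasing functions $N^{-1}\theta(Nx)$ have the same limit. Thus the right-continuous function $X_\tau(z,\cdot)$ is nondecreasing. The same statements hold at time zero.

The measure $\mu_1$ is the same at both times, because $\widehat\L(T)$ and $\L(0)$ have the same spectrum. Comparing the limits of $X_0(z,x)$ as $x\to0$ and $x\to1$, and using $|Q_0|\le A$, gives $\int\log|z-\lambda'|\,\mu_1(d\lambda')\ge-A$. As in Craig--Simon \cite{CS}, we let $\eta\to0$ and deduce that
\[
\int\bigl|\log|\lambda-\lambda'|\bigr|\,\mu_1(d\lambda')\le C\log(2+|\lambda|)\qquad\text{for every }\lambda\in\R.
\]
If $|E-\lambda|\le\eta$, then $|z-\lambda'|\ge|\lambda-\lambda'|/2$. By dominated convergence, for every $(x,\lambda)$,
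\begin{equation}\label{nontan}
X_\tau(z,x)\longrightarrow X_\tau(\lambda,x)\qquad\text{as }\eta\to0\text{ with }|E-\lambda|\le\eta,
\end{equation}
and likewise for $X_0$. So both profiles are admissible.

\emph{Step 2: The image under \eqref{push} is conserved.} Let $\varphi\in C_c^\infty(\R^2)$ be $1$-Lipschitz, and fix $\eta$. For $n\in\mathbb Z$, set $z_n=(n+\mathrm i)\eta$ and $\chi_n(\lambda)=(1-|\lambda/\eta-n|)_+$, so that $\sum_n\chi_n=1$. Let $\phi^i$ be orthonormal eigenvectors of $\L(0)$, with eigenvalues $\lambda_i$.

Apply Proposition \ref{packet} to $\U(t)\phi^i$, with $z=z_n$ and $g(y)=N\varphi(n\eta,y/N)$. Multiply by $N^{-2}\chi_n(\lambda_i)$. Sum over $i$, and over the finitely many $n$ for which $g\not\equiv0$. If $\chi_n(\lambda_i)\ne0$, then
\[
\|(z_n-\L)\U\phi^i\|\le2\eta+\|\D\phi^i\|,
\]
and $\sum_i\|\D\phi^i\|\le\sqrt N\|\D\|_{\HS}$. So the first error term contributes at most $4\eta\tau+o(1)$. For the other terms we use $\sum_i(\U\phi^i)_j^2=1$. By \eqref{dbd},
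\[
\sum_j\mathfrak e_j\le C\eta^{-2}\bigl(\sqrt N+\|\L\|_{\HS}\bigr)\bigl(\sqrt N\|\F\|+\|\D\|_{\HS}\bigr).
\]
The time integral of this is $o(N^2)$, by \eqref{crit} and \eqref{apriori}. The endpoint errors sum to $O(N)$. Therefore the quantity
\[
\sum_n\frac1N\sum_j[\chi_n(\widehat\L)]_{jj}\,\varphi\bigl(n\eta,N^{-1}Y_j(z_n,t)\bigr)
\]
changes by at most $4\eta\tau+o(1)$ between $t=0$ and $t=T$. By \eqref{Ylim}, its value at $T$ converges to
\[
\sum_n\int\chi_n(\lambda)\,\varphi\bigl(n\eta,X_\tau(z_n,x)-n\eta\tau\bigr)\,d\rho_\tau.
\]
By \eqref{nontan}, this tends to $\int\varphi(\lambda,X_\tau(\lambda,x)-\lambda\tau)\,d\rho_\tau$ as $\eta\to0$. The same holds at time zero, so the two images agree.

\emph{Step 3: Uniqueness.} We use the positivity of the logarithmic energy, as in the Lax--Levermore theory \cite{LL,DM}. Let $(Q,\rho)$ and $(Q',\rho')$ be admissible profiles with the same image under \eqref{push} at time $\tau$. Disintegrate $\rho=\mu_1(d\lambda)\pi_\lambda(dx)$ and $\rho'=\mu_1(d\lambda)\pi'_\lambda(dx)$. For $\mu_1$-almost every $\lambda$, the law of $X(\lambda,\cdot)$ under $\pi_\lambda$ equals the law of $X'(\lambda,\cdot)$ under $\pi'_\lambda$.

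Fix $x$. If $y:=X(\lambda,x)<X'(\lambda,x)$, then monotonicity gives
\[
\pi_\lambda((0,x])\le\pi_\lambda\{X(\lambda,\cdot)\le y\}=\pi'_\lambda\{X'(\lambda,\cdot)\le y\}\le\pi'_\lambda((0,x]).
\]
By symmetry, $X(\lambda,x)-X'(\lambda,x)$ and $\pi_\lambda((0,x])-\pi'_\lambda((0,x])$ have a nonnegative product. Integrate this product against $\mu_1$. The signed measure $\nu=\mu_x-\mu_x'$ has mass zero, so the constant $Q(x)-Q'(x)$ drops out. We obtain
\[
0\le\iint\log|\lambda-\lambda'|\,\nu(d\lambda)\nu(d\lambda')=-\int_0^\infty\Bigl|\int e^{\mathrm is\lambda}\nu(d\lambda)\Bigr|^2\frac{ds}s.
\]
So $\nu=0$ for every $x$, and $\rho=\rho'$.

Two nondecreasing functions with the same law under $\pi_\lambda$ agree $\pi_\lambda$-almost everywhere, because their superlevel sets are nested and have equal mass. Hence $Q-Q'=X-X'$ vanishes $\rho$-almost everywhere, and so $Q=Q'$ almost everywhere. The limit point is therefore unique, and the whole sequence converges.\qed

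\section{The defect as a martingale in space}\label{sec:mart}

Write $f_j^k=-\partial_{q_j}W_k$, and set
\[
\M_k(t)=\int_0^t\U^\tp\diag(f_1^k,\dots,f_N^k)\,\U\,ds,\qquad\text{so that}\qquad\D(t)=\eps\sum_k\omega_k\M_k(t).
\]
By Assumption \ref{env}, the Hessian of $W_k$ is tridiagonal, and
\begin{equation}\label{force}
|f_j^k|\le Ce^{-|q_j-k|},\qquad|\partial_{q_i}\partial_{q_j}W_k|\le Ce^{-(|q_i-k|+|q_j-k|)/2}.
\end{equation}

\subsection{Upstream estimates}\label{sec:up}

In this subsection the $\omega_k\in[-A,A]$ are deterministic, and constants depend only on $A$. We assume that the trajectory satisfies
\begin{equation}\label{good}
\sup_{t\le T}\|\L(t)\|\le2K.
\end{equation}
Then $|p_j-u|\le2K$ and $a_j\le2K$, and hence
\begin{equation}\label{speed}
u/2\le p_j\le2u,\qquad a_j\le4K^2e^{-|r_j|/2}.
\end{equation}
Note also that $\eps\le\sqrt\gamma\le\sqrt A$. We write $\partial_l$ for the derivative with respect to $\omega_l$, with the initial state held fixed.

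\begin{lem}\label{kato}
Let $\chi$ be a real solution of $\partial_t\chi=-\P\chi+\xi$ on $[s,T]$, and let $k\in\mathbb Z$.
\begin{enumerate}
\item If $\xi=0$, then $\int_s^T\sum_je^{-|q_j-k|/8}\chi_j^2\,dt\le Cu^{-1}\|\chi(s)\|^2$.
\item If $\chi(s)=0$, then $\int_s^T\sum_je^{-(q_j-k)/4}\chi_j^2\,dt\le Cu^{-2}\int_s^T\sum_je^{-(q_j-k)/4}\xi_j^2\,dt$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ be monotone, with $|g'(x)|\le e^{|x-y|/2}|g'(y)|$ for all $x,y$. We have
\[
\frac d{dt}\sum_jg(q_j)\chi_j^2=\sum_jg'(q_j)p_j\chi_j^2+\sum_ja_j\bigl(g(q_{j+1})-g(q_j)\bigr)\chi_j\chi_{j+1}+2\sum_jg(q_j)\chi_j\xi_j.
\]
The condition on $g$ gives $|g(q_{j+1})-g(q_j)|\le|r_j|e^{|r_j|/4}|g'(q_j)g'(q_{j+1})|^{1/2}$. By \eqref{speed}, the second sum is at most $CK^2\sum_j|g'(q_j)|\chi_j^2$ in absolute value. If $C_0$ is large, the first two sums together thus have the sign of $g'$, and have absolute value at least $\frac u4\sum_j|g'(q_j)|\chi_j^2$.

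For the first claim, take $g'(x)=e^{-|x-k|/8}$ with $0\le g\le16$, and integrate in time. For the second, take $g(x)=e^{-(x-k)/4}$, integrate, and apply the Cauchy--Schwarz inequality to the last sum.
\end{proof}

\begin{lem}\label{resp}
For all $j$, $l$ and $t\le T$, we have $|\partial_lq_j|\le C\eps u^{-2}\exp\bigl(\frac18(q_j-l)-\frac1{16}|q_j-l|\bigr)$.
\end{lem}

\begin{proof}
The vector $\delta=\partial_lq$ has zero initial value and velocity. It solves $\partial_t^2\delta=-\mathbf G\delta+\eps f^l$, where $\mathbf G$ is the Hessian of the potential energy. This matrix is tridiagonal, and $|G_{ij}|\le CK^4e^{-|q_i-q_j|/4}$ by \eqref{force} and \eqref{speed}.

For $\kappa\in\{1/16,3/16\}$, let $\|v\|_\kappa=\sup_{j,\,t\le T}e^{-\kappa(q_j(t)-l)}|v_j(t)|$. Then $\|\mathbf G\delta\|_\kappa\le CK^4\|\delta\|_\kappa$ and $\|f^l\|_\kappa\le C$. Since $p_j\ge u/2$, integration in time from $0$ has norm at most $2/(\kappa u)$ for $\|\cdot\|_\kappa$. Hence
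\[
\|\delta\|_\kappa\le Cu^{-2}\bigl(K^4\|\delta\|_\kappa+\eps\bigr).
\]
If $C_0$ is large, this gives $\|\delta\|_\kappa\le C\eps u^{-2}$. Use $\kappa=1/16$ when $q_j\ge l$, and $\kappa=3/16$ otherwise.
\end{proof}

\begin{lem}\label{Mk}
For all $k$, $l$ and $t\le T$,
\[
\|\M_k(t)\|\le Cu^{-1},\qquad\|\partial_l\M_k(t)\|\le C\eps u^{-3}e^{-(l-k)/8}.
\]
\end{lem}

\begin{proof}
Fix a real unit vector $\phi(0)$, and let $\phi=\U\phi(0)$. Then $\langle\phi(0),\M_k(t)\phi(0)\rangle=\int_0^t\sum_jf_j^k\phi_j^2\,ds$. The first bound follows from \eqref{force} and Lemma \ref{kato}.

Let $\chi=\partial_l\phi$ and $\zeta_j=e^{-(q_j-l)/8}$. Then $\chi(0)=0$ and $\partial_t\chi=-\P\chi+\xi$, with $\xi=-(\partial_l\P)\phi$. We have $|\partial_la_j|\le a_j(|\partial_lq_j|+|\partial_lq_{j+1}|)$. So Lemma \ref{resp} and \eqref{speed} give
\[
\zeta_j|\xi_j|\le C\eps K^2u^{-2}\sum_{i=j\pm1}e^{-|q_i-l|/16}|\phi_i|.
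\]
Both parts of Lemma \ref{kato}, together with $K^2\le u$, now yield $\int_0^T\sum_j\zeta_j^2\chi_j^2\,dt\le C\eps^2u^{-5}$.

Next, $\langle\phi(0),\partial_l\M_k(t)\phi(0)\rangle=\int_0^t\sum_j\bigl(2f_j^k\phi_j\chi_j+\phi_j^2\,\partial_lf_j^k\bigr)ds$. By \eqref{force} and Lemma \ref{resp},
\[
|f_j^k|\le Ce^{-(l-k)/8}e^{-|q_j-k|/2}\zeta_j,\qquad|\partial_lf_j^k|\le C\eps u^{-2}e^{-(l-k)/8}e^{-|q_j-k|/2}.
\]
The Cauchy--Schwarz inequality and the first part of Lemma \ref{kato} give the second bound.
\end{proof}

\subsection{Proof of the first two parts of Proposition \ref{mart}}\label{sec:stop}

We use the following form of the matrix concentration argument of Ahlswede--Winter \cite{AW}.

\begin{lem}\label{azuma}
Let $\bS=\sum_k\omega_k\mathbf A_k$ be a sum of at most $n$ terms. Suppose each $\mathbf A_k$ is a symmetric $N\times N$ matrix that depends only on $(\omega_l)_{l<k}$, with $\|\mathbf A_k\|\le a$. Then, for $y>0$,
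\[
\mathbb P\bigl[\|\bS\|>y\bigr]\le2Ne^{-cy^2/(na^2)},\qquad\E\Tr\bS^4\le CN(na^2)^2.
\]
\end{lem}

\begin{proof}
Let $s\in\R$. By Hoeffding's lemma, the conditional mean of $e^{s\omega_k\mathbf A_k}$ given $(\omega_l)_{l<k}$ is at most $e^{Cs^2a^2}\mathbf I$. The Golden--Thompson inequality and induction give $\E\Tr e^{s\bS}\le Ne^{Cs^2na^2}$. Markov's inequality gives the first claim. Taking $s=\pm(na^2)^{-1/2}$ gives the second.
\end{proof}

Let $k_0,\dots,k_1-1$ be the integers within distance $A$ of $[-AN,AN+2uT]$. Their number $n$ is at most $CuN$. A trajectory satisfying \eqref{good} meets no other impurity. For real $\sigma\in[k_0,k_1]$, define the truncated environment
\[
\omega_k^\sigma=\omega_k\min\{1,(\sigma-k)_+\}\,\mathbf 1_{k\ge k_0}.
\]
Let $\D^\sigma$ and $\M_k^\sigma$ refer to the trajectory in this environment, started from the given initial state. They are continuous in $\sigma$, and $\D^{k_0}=0$. Define the stopping point
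\[
\Sigma=\max\Bigl\{\sigma\in[k_0,k_1]:\ \sup_{t\le T}\|\D^{\sigma'}(t)\|\le K\text{ for all }\sigma'\le\sigma\Bigr\}.
\]
For $\sigma\le\Sigma$, the trajectory satisfies \eqref{good}. If $\Sigma<k_1$, then $\sup_t\|\D^\Sigma(t)\|=K$. On the event $\mathsf G=\{\Sigma=k_1\}$, the trajectory with $\sigma=k_1$ is the true one.

The event $\{\Sigma\ge k\}$ and the matrix $\M_k^k(t)$ depend only on $(\omega_l)_{l<k}$. So, for each fixed $t$,
\[
\bS_m(t)=\eps\sum_{k=k_0}^{m-1}\omega_k\mathbf 1_{\Sigma\ge k}\,\M_k^k(t)
\]
is a martingale in $m$. By Lemma \ref{Mk}, Lemma \ref{azuma} applies to it with $na^2\le Cn\eps^2u^{-2}\le C\gamma$.

For $k\le\Sigma$, Lemma \ref{Mk} also gives
\begin{equation}\label{replace}
\|\M_k^\Sigma(t)-\M_k^k(t)\|\le A\int_k^\Sigma\bigl\|(\partial_{\lfloor\sigma\rfloor}\M_k)^\sigma(t)\bigr\|\,d\sigma\le C\eps u^{-3}.
\end{equation}
The sum $\eps\sum_k\omega_k^\Sigma\M_k^k(t)$ is a convex combination of two consecutive values of $\bS_m(t)$. By \eqref{replace}, it differs from $\D^\Sigma(t)$ by at most $Cn\eps^2u^{-3}\le C\gamma/u$ in norm.

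Take a union bound over $m$ and over integer $t\le T$. With probability at least $1-N^{-12}$, all these $\bS_m(t)$ have norm at most $C\sqrt{\gamma\log N}$. Between integer times, $\D^\Sigma$ changes by at most $C\eps\le C\sqrt\gamma$. On this event, therefore,
\[
\sup_{t\le T}\|\D^\Sigma(t)\|\le C\sqrt{\gamma\log N}<K,
\]
where the last inequality holds by Assumption \ref{scal}. This forces $\Sigma=k_1$. The first part of the proposition follows, and $\mathbb P[\mathsf G]\ge1-N^{-12}$.

For the second part, let $\bS=\bS_{k_1}$ and $\bZ=\D-\bS$. The claims about $\bS$ follow from the martingale property and Lemma \ref{azuma}. On $\mathsf G$ we have shown that $\|\bZ\|\le C\gamma/u$. In all cases, $\|\D\|$, $\|\D^\sigma\|$ and $\|\bS\|$ are at most $C\eps N$. So $\mathsf G$ can fail only if $C\eps N\ge1$, and then $\|\bZ\|\le C\eps^2N^2\le CN^3\gamma/u$. Since $\mathsf G$ fails with probability at most $N^{-12}$, we obtain $\E\|\bZ\|^4\le C(\gamma/u)^4$.\qed

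\subsection{Proof of Proposition \ref{mom}}

Here constants may depend on $K$ and $w$. We have $\|\F\|\le C\eps$. As in the proof of Theorem \ref{hydro}, it suffices to show that $\sup_{t\le T}\|\D(t)\|\to0$ in probability. In the first case this follows from \eqref{defect}.

In the second case, write $\D(k+1)-\D(k)=\eps\omega_k\mathbf A_k$, where
\[
\mathbf A_k=\int_k^{k+1}\U^\tp\diag\bigl(w'(r_j)-w'(r_{j-1})\bigr)\U\,dt,
\]
with $w'(r_0)=w'(r_N)=0$. Let $\mathbf A_k^0$ be the same matrix computed with $\omega_k$ replaced by zero. It depends only on $(\omega_l)_{l<k}$, and $\|\mathbf A_k^0\|\le C$.

If $\|\D(k)\|\le K$, then both trajectories have $\|\L\|\le C$ on $[k,k+1]$. Gr\"onwall's inequality shows that their coordinates $r_j,b_j$ differ by $O(\eps)$ there, uniformly in $j$. Hence their matrices $\U$ differ by $O(\eps)$, and $\|\mathbf A_k-\mathbf A_k^0\|\le C\eps$. By Lemma \ref{azuma}, with high probability all partial sums of $\eps\sum_{k\le T}\omega_k\mathbf A_k^0$ have norm at most $C\eps\sqrt{N\log N}$. On this event, induction on $k$ gives $\|\D(k)\|\le C\eps\sqrt{N\log N}+C\eps^2N=o(1)$ for all $k\le T$. Between integer times, $\D$ changes by $O(\eps)$.\qed

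\section{The quadratic variation}\label{sec:qv}

It remains to prove the third part of Proposition \ref{mart}.

\begin{lem}\label{qv}
In the setting of Section \ref{sec:up},
\[
\sum_k\|\M_k(T)\|_{\HS}^2=\frac1u\int_0^T\sum_j\Gamma_j^2\,dt+O\bigl(K^2u^{-2}N^2\bigr).
\]
\end{lem}

\begin{proof}
\emph{Step 1: Removing the rotation.} Let $\U(t,s)=\U(t)\U(s)^\tp$. Then
\begin{equation}\label{double}
\|\M_k(T)\|_{\HS}^2=2\int_0^T\sum_if_i^k(s)\int_s^T\sum_jf_j^k(t)\,[\U(t,s)]_{ji}^2\,dt\,ds.
\end{equation}
Fix $i$ and $s$. Let $\chi(t)=\U(t,s)\mathbf e_i-\mathbf e_i$ and $\zeta_j=e^{-(q_j-k)/8}$. Then $\chi(s)=0$ and $\partial_t\chi=-\P\chi-\P\mathbf e_i$. By Lemma \ref{kato} and \eqref{speed},
\[
\int_s^T\sum_j\zeta_j^2\chi_j^2\,dt\le CK^4u^{-2}\int_s^T\zeta_i^2\,dt\le CK^4u^{-3}\zeta_i(s)^2.
\]
By \eqref{force}, we have $|f_j^k|\le C\zeta_j^2$ and $\int_0^T|f_i^k|^2\zeta_i^{-2}\,dt\le C/u$. So replacing $[\U(t,s)]_{ji}^2$ by $\mathbf 1_{i=j}$ changes the inner integral in \eqref{double} by at most
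\[
\int_s^T\Bigl(2|f_i^k\chi_i|+\sum_j|f_j^k|\chi_j^2\Bigr)dt\le CK^2u^{-2}e^{|q_i(s)-k|/4}.
\]
Multiply by $|f_i^k(s)|$, sum over $k$ and $i$, and integrate over $s$. This gives
\[
\sum_k\|\M_k(T)\|_{\HS}^2=\sum_j\sum_k\Bigl(\int_0^Tf_j^k\,dt\Bigr)^2+O(K^2u^{-2}NT).
\]

\emph{Step 2: The impulse from one impurity.} Fix $j$. Let $I_k=\{t\le T:q_j(t)\in[k,k+1)\}$, and let $\ell_k$ be the distance from $k$ to $\{q_j(0),q_j(T)\}$. Suppose first that $[k,k+1]\subseteq[q_j(0),q_j(T)]$, so that $|I_k|=u^{-1}(1+O(K/u))$.

For $s\in I_k$, compare $q(t)$ with the rigid motion $\bar q_i(t)=q_i(s)+u(t-s)$. Their coordinates differ by at most $2K|t-s|$. On the segment between them, the $j$-th coordinate is at distance at least $u|t-s|/2-1$ from $k$. By \eqref{force},
\[
\bigl|f_j^k(q(t))-f_j^k(\bar q(t))\bigr|\le CK|t-s|\,e^{-u|t-s|/4}.
\]
Along the rigid motion, the derivatives of $V_1$ and $V_2$ in the variable $x$ integrate to zero. Hence $\int_\R f_j^k(\bar q(t))\,dt=\Gamma_j(s)/u$. The part of this integral outside $[0,T]$ is $O(u^{-1}e^{-\ell_k/2})$. Therefore
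\[
\int_0^Tf_j^k\,dt=\frac{\Gamma_j(s)}u+O\bigl(Ku^{-2}+u^{-1}e^{-\ell_k/2}\bigr).
\]
Square this and average over $s\in I_k$. Since $\Gamma_j$ is bounded, we obtain
\[
\Bigl(\int_0^Tf_j^k\,dt\Bigr)^2=\frac1u\int_{I_k}\Gamma_j^2\,dt+O\bigl(Ku^{-3}+u^{-2}e^{-\ell_k/2}\bigr).
\]
There are at most $2uT$ such $k$. For every other $k$, the left side and the main term on the right are both $O(u^{-2}e^{-\ell_k})$. Summing over $k$ and $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of the third part of Proposition \ref{mart}]
We use the notation of Section \ref{sec:stop}. Martingale increments are orthogonal, so
\[
\E\|\bS(T)\|_{\HS}^2=\E\Bigl[\eps^2\sum_{k=k_0}^{k_1-1}\mathbf 1_{\Sigma\ge k}\|\M_k^k(T)\|_{\HS}^2\Bigr].
\]
The quantity in brackets and $\eps^2u^{-1}\int_0^T\sum_j\Gamma_j^2\,dt$ are both at most $CN\gamma$. So the complement of $\mathsf G$ contributes $O(N^{-11}\gamma)$ to their expectations, which is negligible.

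On $\mathsf G$, Lemma \ref{Mk} and \eqref{replace} let us replace each $\|\M_k^k(T)\|^2_{\HS}$ by $\|\M_k(T)\|^2_{\HS}$ at a cost $CN\eps u^{-4}$. The total cost is $O(N^2u^{-3})$. Now apply Lemma \ref{qv}, and note that $\eps^2K^2u^{-2}N^2=N\gamma K^2/u$.
\end{proof}

\end{document}
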